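\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{protocol}{Protocol}
\numberwithin{equation}{section}

\newcommand{\ehr}{\operatorname{ehr}}
\newcommand{\Pf}{\operatorname{PF}}
\newcommand{\Inc}{\operatorname{Inc}}
\newcommand{\Lucky}{\operatorname{Lucky}}
\newcommand{\lucky}{\operatorname{lucky}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\yy}{\mathbf{y}}

\title[One recurrence for luck and magic]{One recurrence for luck and magic\\
in Pitman--Stanley polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

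\begin{abstract}
Avila, Ferroni, and Morales proved that the coefficients of the Ehrhart
polynomial of a Pitman--Stanley polytope in the magic basis count, up to
normalization, $\yy$-parking functions by their lucky cars. We give a short
proof that uses only the definitions. Removing one entry from a lattice point
and removing the last car from a parking function lead to the same recurrence,
and this recurrence is visibly magic positive. It also proves their conjecture
comparing two parking protocols.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

Let $\yy=(y_1,\ldots,y_n)$ be a vector of positive integers, with partial sums
$u_k=y_1+\cdots+y_k$. Pitman and Stanley \cite{PS} attached to it the
$n$-dimensional lattice polytope
\[
\Pi_n(\yy)=\{\mathbf{x}\in\mathbb{R}^n_{\geq0} :
x_1+\cdots+x_k\leq u_k \text{ for } k=1,\ldots,n\}.
\]
Its Ehrhart polynomial is determined by
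$\ehr_{\Pi_n(\yy)}(t)=|t\,\Pi_n(\yy)\cap\Z^n|$ for positive integers $t$.
They showed that $n!$ times the volume of $\Pi_n(\yy)$ is the size of the set
$\Pf_n(\yy)$ of \emph{$\yy$-parking functions}. These are the words in
$\Z^n_{>0}$ whose $k$-th smallest entry is at most $u_k$ for every $k$.

Avila, Ferroni, and Morales extended this from the volume to the whole Ehrhart
polynomial. Read a word $w$ as the preferences of $n$ cars on a one-way street
whose first space is unavailable, and let $\lucky(w)$ be the number of cars
that get the space they prefer (see Section~\ref{sec:protocol}).

\begin{theorem}[{\cite[Theorem~1.1]{AFM}}]\label{thm:main}
For every $\yy\in\Z^n_{>0}$,
\begin{equation}\label{eq:main}
n!\,\ehr_{\Pi_n(\yy)}(t)=\sum_{w\in\Pf_n(\yy)}t^{\lucky(w)}(1+t)^{n-\lucky(w)}.
\end{equation}
Equivalently, if $\ehr_{\Pi_n(\yy)}(t)=\sum_{i=0}^n c_i\,t^i(1+t)^{n-i}$, then
$n!\,c_i$ is the number of $w\in\Pf_n(\yy)$ with $\lucky(w)=i$. In particular,
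all $c_i$ are nonnegative.
\end{theorem}

The nonnegativity of the $c_i$ is known as \emph{magic positivity} \cite{FH}.
By a theorem of Br\"and\'en \cite{Bra}, it forces the $h^*$-polynomial to be
real-rooted.

The purpose of this note is to give a simpler proof of Theorem~\ref{thm:main}.
Let $\yy^{(k)}\in\Z^{n-1}_{>0}$ be the vector whose partial sums are
$u_1,\ldots,u_n$ with $u_k$ left out. Thus $\yy^{(k)}$ merges $y_k$ and
$y_{k+1}$ into their sum if $k<n$, and drops $y_n$ if $k=n$. We show that both
sides of \eqref{eq:main} satisfy
\begin{equation}\label{eq:rec}
f_{\yy}(t)=\sum_{k=1}^n(1+ty_k)\,f_{\yy^{(k)}}(t),\qquad f_{\varnothing}(t)=1.
\end{equation}
As a by-product we obtain Conjecture~5.1 of \cite{AFM}; see
Corollary~\ref{cor:conj}.

\subsection*{Outline}
Section~\ref{sec:background} contains the definitions and an observation on
adding one entry to a word. Section~\ref{sec:proof} proves \eqref{eq:rec} for
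lattice points and then for parking functions. Section~\ref{sec:final} collects
consequences that are not needed for Theorem~\ref{thm:main}.

\subsection*{Related work}
The theorem and its parking protocol are due to Avila, Ferroni, and Morales,
and the case $\yy=(1,\ldots,1)$ goes back to Gessel and Seo \cite{GS}. The proof
in \cite{AFM} is the only earlier proof of the full statement that we know. It
starts from the lattice point formula of \cite{PS}, whose summands need not be
magic positive, and splits them into signed contributions. These are made
nonnegative by inclusion--exclusion and then matched with parking functions by
an algorithm, a reconstruction procedure, and an analysis of dominance order.
None of these steps is needed here.

Magic positivity has since been proved for larger classes of polytopes
containing $\Pi_n(\yy)$. Liu, Liu, Yan, and Zhang \cite{LLYZ} use Snapper
polynomials and transversal matroids, while Thawinrak \cite{Tha} uses draconian
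sequences and generating functions. Their main theorems give $c_i\geq0$, but
not the count by lucky cars. For $\Pi_n(\yy)$, this inequality already follows
from the double count in Proposition~\ref{prop:ehr}.

Two ingredients of our argument are familiar. The study of the values that one
entry of a parking function can take when the others are fixed, as in
Lemma~\ref{lem:insert}, underlies the parking function shuffles of Diaconis and
Hicks \cite{DH} and their extension to vector parking functions by Yin
\cite{Yin}. Lemma~\ref{lem:taken} is a variant of the usual pigeonhole argument
showing that all cars of a parking function park; compare
\cite[Proposition~4.8]{AFM}. Our contribution is the use of \eqref{eq:rec} to
link the two sides of \eqref{eq:main}.

\section{Background and notation}\label{sec:background}

\subsection{The parking protocol}\label{sec:protocol}

We use a street with no end, so that luck does not depend on $\yy$.

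\begin{protocol}
The spaces are $1,2,3,\ldots$, and space $1$ is \emph{taken} from the start.
Given $w\in\Z^n_{>0}$, the cars $1,\ldots,n$ arrive in this order, and car $j$
takes the first free space among $w_j,w_j+1,\ldots$. It is \emph{lucky} if it
takes $w_j$. We write $\Lucky(w)\subseteq[n]$ for the set of lucky cars and
$\lucky(w)$ for its size.
\end{protocol}

In \cite{AFM} the street stops at $u_n$, and a car that passes this space leaves
and is unlucky. For $w\in\Pf_n(\yy)$ no car prefers a space beyond $u_n$, so
the two conventions give the same lucky cars.

\subsection{Bounded words}

Call a word in $\Z^n_{\geq0}$ \emph{$\yy$-bounded} if, for each $i\in[n]$, at
least $i$ of its entries are at most $u_i$. Then $\Pf_n(\yy)$ is the set of
$\yy$-bounded words with positive entries. Let $\Inc(\yy)$ be the set of weakly
increasing $\yy$-bounded words. Taking partial sums is a bijection from
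$\Pi_n(\yy)\cap\Z^n$ to $\Inc(\yy)$. Since $t\,\Pi_n(\yy)=\Pi_n(t\yy)$, we get
\begin{equation}\label{eq:inc}
\ehr_{\Pi_n(\yy)}(t)=|\Inc(t\yy)|\qquad\text{for } t\in\Z_{>0}.
\end{equation}
For $n=0$, both $\Pf_n(\yy)$ and $\Inc(\yy)$ consist of the empty word.

Let $n\geq1$. Deleting any entry of a $\yy$-bounded word leaves a
$\yy^{(1)}$-bounded word. Also, every $\yy^{(k)}$-bounded word is
$\yy^{(1)}$-bounded, because the $i$-th partial sum of $\yy^{(k)}$ is at most
$u_{i+1}$. A single number governs the converses of these two facts.

\begin{lemma}\label{lem:insert}
Let $b\in\Z^{n-1}_{\geq0}$ be $\yy^{(1)}$-bounded, and let $N(x)$ be the number
of its entries that are at most $x$. Let $r=r(b)$ be the least index in $[n]$
with $N(u_r)<r$, which exists since $N(u_n)<n$. Then:
\begin{enumerate}[\normalfont(i)]
\item $N(u_r)=r-1$;
\item inserting an entry $a\geq0$ into $b$ gives a $\yy$-bounded word if and
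only if $a\leq u_r$;
\item $b$ is $\yy^{(k)}$-bounded if and only if $k\leq r$.
\end{enumerate}
\end{lemma}

\begin{proof}
The hypothesis says that $N(u_i)\geq i-1$ for all $i\in[n]$, which gives (i).
It also shows that the longer word is $\yy$-bounded exactly when $a\leq u_i$ for
every $i$ with $N(u_i)<i$, which gives (ii). Finally, $b$ is
$\yy^{(k)}$-bounded exactly when $N(u_i)\geq i$ for $i<k$ and $N(u_i)\geq i-1$
for $i>k$, which gives (iii).
\end{proof}

By part (iii), for every such $b$ we have
\begin{equation}\label{eq:key}
r+tu_r=\sum_{k=1}^{r}(1+ty_k)
=\sum_{k\,:\;b\text{ is $\yy^{(k)}$-bounded}}(1+ty_k).
\end{equation}

\section{Magic positivity and the lucky statistic}\label{sec:proof}

The plan is the same for both sides of \eqref{eq:main}. We delete one entry,
check that the ways of putting it back have total weight $r+tu_r$, and apply
\eqref{eq:key}.

\subsection{Removing an entry from a lattice point}

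\begin{proposition}\label{prop:ehr}
For $n\geq1$ and $\yy\in\Z^n_{>0}$,
\[
n\,\ehr_{\Pi_n(\yy)}(t)=\sum_{k=1}^n(1+ty_k)\,\ehr_{\Pi_{n-1}(\yy^{(k)})}(t).
\]
\end{proposition}

\begin{proof}
By \eqref{eq:inc}, we may replace $\yy$ by $t\yy$ and assume that $t=1$. The
left side then counts the words of $\Inc(\yy)$ with one marked position.
Deleting the marked entry leaves a word $b\in\Inc(\yy^{(1)})$.

Fix $b$ and put $r=r(b)$. By Lemma~\ref{lem:insert}(ii), the possible values of
the marked entry are $a=0,1,\ldots,u_r$. If $a$ occurs $m_a$ times in $b$, there
are $1+m_a$ places to insert it that keep the word weakly increasing. By
Lemma~\ref{lem:insert}(i), the number of marked words giving $b$ is therefore
\[
\sum_{a=0}^{u_r}(1+m_a)=(u_r+1)+(r-1)=r+u_r.
\]
Summing over $b$ and using \eqref{eq:key}, we obtain
$\sum_k(1+y_k)\,|\Inc(\yy^{(k)})|$.
\end{proof}

Since $1+ty_k=(1+t)+(y_k-1)t$, magic positivity already follows by induction
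on $n$.

\subsection{Removing the last car}

\begin{lemma}\label{lem:taken}
Let $b\in\Pf_{n-1}(\yy^{(1)})$ and $r=r(b)$. After the cars of $b$ have parked,
exactly $r$ of the spaces $1,\ldots,u_r$ are taken.
\end{lemma}

\begin{proof}
Space $1$ is taken, and by Lemma~\ref{lem:insert}(i) exactly $r-1$ cars prefer
one of these spaces. So it is enough to show that none of these cars drives past
$u_r$.

Suppose that one does. Then $u_r$ is taken. Let $J=\{u_r-d+1,\ldots,u_r\}$, with
$d\geq1$, be the longest run of taken spaces ending at $u_r$. The space before
$J$ is free or does not exist, so no car entered $J$ from the left. Hence the
car that drove past $u_r$ prefers a space of $J$, and so do the cars parked in
$J$, of which there are at least $d-1$. Therefore
\[
N(u_r-d)\leq N(u_r)-d=r-1-d,
\]
and in particular $d<r$. As all $y_i\geq1$, we have $u_{r-d}\leq u_r-d$. Thus
$N(u_{r-d})<r-d$, against the minimality of $r$.
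\end{proof}

Give a car weight $t$ if it is lucky and $1+t$ otherwise, and give a word the
product of the weights of its cars. The right side of \eqref{eq:main} is the
total weight of $\Pf_n(\yy)$, which we denote by $F_{\yy}(t)$.

\begin{proposition}\label{prop:park}
For $n\geq1$ and $\yy\in\Z^n_{>0}$,
\[
F_{\yy}(t)=\sum_{k=1}^n(1+ty_k)\,F_{\yy^{(k)}}(t).
\]
\end{proposition}

\begin{proof}
Deleting the last car from a word of $\Pf_n(\yy)$ leaves a word
$b\in\Pf_{n-1}(\yy^{(1)})$, and does not change the weights of the other cars.

Fix $b$ and put $r=r(b)$. By Lemma~\ref{lem:insert}(ii), the possible
preferences of the last car are $1,\ldots,u_r$. By Lemma~\ref{lem:taken},
exactly $r$ of them make it unlucky, so its possible weights add up to
$r+tu_r$. Multiply by the weight of $b$, sum over $b$, and use \eqref{eq:key}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Both sides of \eqref{eq:main} equal $1$ for $n=0$. The left side satisfies
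\eqref{eq:rec} by Proposition~\ref{prop:ehr} multiplied by $(n-1)!$, and the
right side does by Proposition~\ref{prop:park}. They agree by induction on $n$.
The statement about the $c_i$ follows because the polynomials $t^i(1+t)^{n-i}$
are linearly independent.
\end{proof}

\begin{example}
Let $\yy=(2,1)$, so that $\yy^{(1)}=(3)$ and $\yy^{(2)}=(2)$. The first car may
prefer $1$, $2$, or $3$, with weights $1+t$, $t$, $t$ and with $r=2,2,1$. Hence
\[
F_{\yy}(t)=(1+t)(2+3t)+t(2+3t)+t(1+2t)=2(1+2t)^2.
\]
Proposition~\ref{prop:ehr} gives
$2\ehr_{\Pi_2(\yy)}(t)=(1+2t)(1+3t)+(1+t)(1+2t)$, which is the same polynomial.
\end{example}

\section{Final remarks}\label{sec:final}

\subsection{A second parking protocol}

In the protocol of Ferreri, Harris, Martinez, and Swartz \cite{FHMS}, for
$\yy\in\Z^n_{>0}$, the cars move as before but only the spaces $u_1,\ldots,u_n$
are free at the start. Let $\Lucky'_{\yy}(w)$ be the resulting set of lucky
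cars. The following statement is \cite[Conjecture~5.1]{AFM}.

\begin{corollary}\label{cor:conj}
Let $\yy\in\Z^n_{>0}$ and $L\subseteq[n]$, and put
$\overline L=\{n+1-j:j\in L\}$. Then
\[
\#\{w\in\Pf_n(\yy):\Lucky'_{\yy}(w)=L\}
=\#\{w\in\Pf_n(\yy):\Lucky(w)=[n]\setminus\overline L\}.
\]
\end{corollary}

\begin{proof}
Let $\chi$ be $1$ on true statements and $0$ on false ones, and set
\begin{align*}
G_{\yy}(t_1,\ldots,t_n)&=\sum_{w\in\Pf_n(\yy)}\prod_{j=1}^n
  \bigl(t_j+\chi(j\notin\Lucky(w))\bigr),\\
H_{\yy}(t_1,\ldots,t_n)&=\sum_{w\in\Pf_n(\yy)}\prod_{j=1}^n
  \bigl(t_{n+1-j}+\chi(j\in\Lucky'_{\yy}(w))\bigr).
\end{align*}
The proof of Proposition~\ref{prop:park}, with $t_j$ in place of $t$ for car
$j$, gives
\[
G_{\yy}(t_1,\ldots,t_n)=\sum_{k=1}^n(1+t_ny_k)\,G_{\yy^{(k)}}(t_1,\ldots,t_{n-1}).
\]
For $H_{\yy}$ we remove the first car instead. Suppose that
$u_{k-1}<w_1\leq u_k$, where $u_0=0$. This car takes $u_k$ and is lucky only if
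$w_1=u_k$, so its factors over these $y_k$ preferences add up to $1+t_ny_k$. By
Lemma~\ref{lem:insert}(ii) and (iii), $w\in\Pf_n(\yy)$ if and only if
$(w_2,\ldots,w_n)\in\Pf_{n-1}(\yy^{(k)})$. The spaces left free for these cars
are the partial sums of $\yy^{(k)}$. So $H$ satisfies the same recurrence as
$G$, with the same initial value $1$, and $G_{\yy}=H_{\yy}$.

The products $\prod_{j\in S}(1+t_j)\prod_{j\notin S}t_j$, for $S\subseteq[n]$,
are linearly independent. Comparing the coefficients for $S=\overline L$ gives
the claim.
\end{proof}

\subsection{When the first space is available}

Suppose that space $1$ is free at the start. Lemma~\ref{lem:taken} then holds
with $r-1$ taken spaces, by the same proof. Likewise, if we forbid the entry $0$
in $\Inc(\yy)$, the count in Proposition~\ref{prop:ehr} drops by one. Both
recurrences then hold with the factor $1+ty_1$ replaced by $ty_1$. So, for this
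protocol, the right side of \eqref{eq:main} is $n!$ times the number of words in
$\Inc(t\yy)$ with positive entries. This is the case $l=0$ of
\cite[Theorem~4.5]{AFM}.

\subsection{An average of boxes}

For a permutation $\pi$ of $[n]$, delete $u_{\pi(1)},\ldots,u_{\pi(n)}$ in turn
from $\{0,u_1,\ldots,u_n\}$. Let $g_j(\pi)$ be the distance from $u_{\pi(j)}$ to
the next smaller element still present when it is deleted. Iterating
Proposition~\ref{prop:ehr} gives
\[
\ehr_{\Pi_n(\yy)}(t)=\frac1{n!}\sum_{\pi}\prod_{j=1}^n\bigl(1+t\,g_j(\pi)\bigr).
\]
Thus $\ehr_{\Pi_n(\yy)}$ is the average of the Ehrhart polynomials of $n!$
lattice boxes. Konoike \cite{Kon} earlier derived magic positivity for certain
cyclic polytopes from an identity of this kind, with zonotopes in place of
boxes.

\end{document}
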